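\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\rm h}}
\newcommand{\ez}{e_{\rm z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Ekman layers over topography]{Ekman layers over topography:\\ a short proof of the convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a fast rotating, slightly viscous, incompressible fluid in an ocean of variable depth surrounding an island. Chemin, Fanelli and Gallagher proved that, for small well-prepared data, the velocity converges strongly to a flow along the isobaths which is damped at an explicit rate. We give a short and self-contained proof of their theorem. The approximate solution is defined by a single formula, which satisfies the incompressibility and no-slip conditions exactly, and no boundary layer is constructed near the shore. The argument gives convergence uniformly for all positive times, under an explicit smallness condition.
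\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note deals with the friction that a sloping bottom exerts on a fast rotating fluid. Its aim is to give a simple proof of the main theorem of \cite{CFG}.

\subsection{Setting of the problem}

Let $\Gamma\subset\R^2$ be a compact convex set with smooth boundary, and let $\rho(x_\h)$ be the distance from $x_\h\in\R^2$ to $\Gamma$. Fix $\rho_0>0$, $H>0$, and a smooth function $\phi:[\rho_0,\infty[\,\to[0,H]$ which has bounded derivatives of all orders and vanishes only at $\rho_0$. The ocean and its surface are
\[
\Omega=\bigl\{(x_\h,z)\in\cO\times\R\ :\ -\phi(\rho(x_\h))<z<0\bigr\}
\quad\text{and}\quad \cO=\{x_\h\ :\ \rho(x_\h)>\rho_0\}.
\]
Functions of $\rho$ are regarded as functions on $\Omega$, and a prime on such a function denotes the derivative in $\rho$. As in \cite{CFG}, we assume that
\begin{equation}\label{nonflat}
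\phi'(\rho(x_\h))\neq0\quad\text{for almost every }x_\h\in\cO .
\end{equation}

The function $\rho$ is smooth outside $\Gamma$, and $|\nabla_\h\rho|=1$ there. We use the direct orthonormal frame $(n,\tau,\ez)$, where $\ez=(0,0,1)$, $n=\nabla\rho$ and $\tau=\ez\wedge n=(\nabla_\h^\perp\rho,0)$. The curvature $\kappa=\Delta_\h\rho$ of the level curves of $\rho$ equals $k/(1+k\rho)$, where $k\ge0$ is the curvature of $\partial\Gamma$ at the nearest point. Hence $0\le\kappa\le1/\rho_0$ on $\cO$. Since $\nabla n=\kappa\,\tau\otimes\tau$, we have, for any function $a$ of $\rho$ and any vector $w$,
\begin{equation}\label{frame}
w\cdot\nabla(a\tau)=a'\,(w\cdot n)\,\tau-\kappa a\,(w\cdot\tau)\,n .
\end{equation}

A number $\beta>0$ is fixed once and for all. For small $\e>0$, the velocity $u_\e$ obeys
\[
\left\{
\begin{array}{c}
\cL_\e u_\e+u_\e\cdot\nabla u_\e=-\e^{-1}\nabla p_\e ,\\[3pt]
\dive u_\e=0,\qquad u_\e|_{\partial\Omega}=0,\qquad u_\e|_{t=0}=u_0,
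\end{array}\right.
\leqno(NSC_\e)
\]
where $\cL_\e u=\partial_tu-\beta\e\Delta u+\e^{-1}\ez\wedge u$.

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. Let $\cV_\sigma$ be the space of divergence free fields in $H^1_0(\Omega)$, and let $\cH$ be its closure in $L^2(\Omega)$. Elements of $\cH$ are orthogonal to $\nabla p$ for every $p\in H^1(\Omega)$.

\begin{defin}
A Leray solution of $(NSC_\e)$ with data $u_0\in\cH$ is a field $u_\e$ in $C(\R^+;\cV_\sigma')\cap L^\infty_{\rm loc}(\R^+;\cH)\cap L^2_{\rm loc}(\R^+;\cV_\sigma)$ such that, for all $t\ge0$ and all $\Psi\in C^1(\R^+;\cV_\sigma)$,
\begin{equation}\label{weak}
\begin{aligned}
(u_\e(t)|\Psi(t))-(u_0|\Psi(0))=\int_0^t\Bigl(&\bigl(\partial_t\Psi+\e^{-1}\ez\wedge\Psi+u_\e\cdot\nabla\Psi\,\big|\,u_\e\bigr)\\
&-\beta\e(\nabla u_\e|\nabla\Psi)\Bigr)dt'
\end{aligned}
\end{equation}
and
\begin{equation}\label{energy}
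\frac12\|u_\e(t)\|^2+\beta\e\int_0^t\|\nabla u_\e\|^2dt'\le\frac12\|u_0\|^2 .
\end{equation}
\end{defin}

Such solutions exist for every $u_0\in\cH$, see \cite{CDGG}. They are the solutions considered in \cite{CFG}.

\subsection{The flat case, and earlier work on topography}

Between two horizontal plates, Grenier and Masmoudi \cite{GM} proved that small well-prepared flows converge to solutions of a damped two-dimensional Euler equation. Ill-prepared data were treated by Masmoudi \cite{M}, and larger data by Rousset \cite{R}. The book \cite{CDGG} gives an account of this theory. G\'erard-Varet \cite{GV} studied rough boundaries of amplitude $\e$.

For topography of size one, the Ekman layer on an inclined wall and the spin-down along closed isobaths are classical at a formal level, see Greenspan \cite{G}. The rigorous result in the above setting is due to Chemin, Fanelli and Gallagher \cite{CFG}, and we know of no other proof of it. Jia, Du and Guo \cite{JDG1,JDG2} use multiscale expansions in domains of the form $B(x_\h)<z<B(x_\h)+2$. There the depth is constant, there is no shore, and the limit equation is different.

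\subsection{Statement of the main result}

Set
\[
\lambda=\frac{\sqrt{2\beta}}{\phi}\,\frac{1+(1+\phi'^2)^{1/4}}2
\qquad\text{and}\qquad M=\sup\,(1+\phi'^2)^{1/4}.
\]

\begin{theo}\label{main}
Let $u_0=u_0^\theta(\rho)\,\tau$ belong to $\cH$, with $u_0^\theta$ smooth on $[\rho_0,\infty[$. Assume that $u_0$ and all its derivatives are in $L^2(\cO)$, that $u_0^\theta/\phi$ is bounded, and that
\begin{equation}\label{small}
\|u_0\|_{L^\infty}<\frac{\sqrt\beta}{2(1+M^5)}\,.
\end{equation}
Then any family $(u_\e)$ of Leray solutions of $(NSC_\e)$ with data $u_0$ satisfies
\[
\lim_{\e\to0}\ \sup_{t\ge0}\|u_\e(t)-\overline u(t)\|=0,
\qquad\text{where}\quad\overline u(t)=e^{-t\lambda(\rho)}u_0^\theta(\rho)\,\tau .
\]
\end{theo}

This contains the main theorem of \cite{CFG}. There the convergence is locally uniform in time, and the smallness condition is written $\|u_0\|_{L^\infty}\le c\beta$, with $\beta$ fixed and $c$ unspecified. By \eqref{small}, any $c<\bigl(2\sqrt\beta(1+M^5)\bigr)^{-1}$ is admissible. The dependence of $c$ on $\beta$ is also present in the proof of \cite{CFG}, through the thickness of the layers. It reflects the scaling: $\beta^{-1/2}u_\e(\beta^{-1/2}t,x)$ solves the system with parameters $(1,\e\sqrt\beta)$ in place of $(\beta,\e)$, so a single $c$ for all $\beta$ would amount to no smallness condition at all.

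Most of \cite{CFG} is devoted to an approximate solution. It has boundary layers of four different orders on each wall, which restore in turn the divergence and the boundary values, and it is cut off near the shore at a scale depending on $\e$. Two observations remove this construction.
\begin{itemize}
\item We compare $u_\e$ with flows supported away from the shore. The resulting estimate involves only the Lipschitz norm of the comparison flow, so the truncation can be removed \emph{after} the limit $\e\to0$.
\item For such flows the approximate solution can be written in closed form, see \eqref{U}. It is the sum of a field along the isobaths and of a curl, so it is divergence free. The two walls enter through a \emph{product} of two factors, so it vanishes on both.
\end{itemize}

The other ingredients are known. The energy method, with a Hardy-type inequality in the layer, is that of \cite{GM}, and a condition of the same shape as \eqref{small} appears in \cite{JDG1}. The idea of eliminating the centrifugal force by weak convergence is taken from \cite{CFG}. Writing a boundary corrector as a curl is a classical device, used for instance by Kato \cite{K}. Comparing with a whole class of smooth flows is in the spirit of the dissipative solutions of Lions \cite{L}. No result of these works is used below.

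\subsection*{Structure of the paper}
Section \ref{s:proof} derives Theorem \ref{main} from two propositions. The first one is proved in Section \ref{s:TP}. The approximate solution is defined in Section \ref{s:constr}, and the second proposition is proved in Section \ref{s:est}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

The first proposition says that the limit flow does not cross the isobaths. It is a version of Proposition 2.1 of \cite{CFG}.

\begin{prop}\label{TP}
Let $(u_\e)$ be Leray solutions with the same data $u_0\in\cH$. For every function $G\in L^1(\R^+;L^2(\Omega))$,
\[
\lim_{\e\to0}\ \sup_{t\ge0}\Bigl|\int_0^t(u_\e|Gn)\,dt'\Bigr|=0 .
\]
\end{prop}

The second proposition requires some notation. The sign $+$ refers to the bottom $z=z_+=-\phi$, and the sign $-$ to the surface $z=z_-=0$. We set
\[
m_\pm=(1+z_\pm'^{\,2})^{1/4},\qquad\ell_\pm=\sqrt{2\beta}\,m_\pm,\qquad
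s_\pm=\frac{\pm(z-z_\pm)}{\e\,\ell_\pm m_\pm^2}\ge0 .
\]
Thus $m_-=1$, $1\le m_+\le M$, and
\begin{equation}\label{lambda}
\lambda=\frac{\ell_++\ell_-}{2\phi}\ge2\mu,\qquad\text{with}\quad\mu=\frac{\sqrt{2\beta}}{2H}\,.
\end{equation}
Given $a_0\in C_c^\infty(]\rho_0,\infty[)$, we define the comparison flow
\begin{equation}\label{v}
v=a\tau,\qquad a(t,\rho)=e^{-t\lambda(\rho)}a_0(\rho).
\end{equation}
It is supported in the compact set $K=\{x\in\overline\Omega:\rho(x_\h)\in\operatorname{supp}a_0\}$, which does not meet the shore. Errors will be measured by
\[
\omega_\e=\vartheta\,\bigl(\e+e^{-s_+/2}+e^{-s_-/2}\bigr),\qquad\text{with}\quad\vartheta=e^{-\mu t}\,\mathbf 1_K .
\]
The notation $X=O(Y)$ means $|X|\le CY$ on $\R^+\times\Omega$. Unless otherwise stated, constants may depend on $\beta$, $\Omega$, $u_0$ and $a_0$, but not on $t$ or on $\e\in\,]0,1]$. Integrating first in $z$, we see that
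\begin{equation}\label{omega}
\|\omega_\e(t)\|\le C\sqrt\e\,e^{-\mu t}.
\end{equation}

\begin{prop}\label{app}
Let $a_0\in C_c^\infty(]\rho_0,\infty[)$. There are a smooth field $U_\e\in C^1(\R^+;\cV_\sigma)$, supported in $\R^+\times K$, and a function $P_\e\in C(\R^+;H^1(\Omega))$ such that
\begin{gather}
U_\e=v+O(\omega_\e),\label{app1}\\
|\nabla U_\e|\le|\nabla v|+\sum_\pm\frac{\sqrt2\,|a|}{\e\ell_\pm}\,e^{-s_\pm}+C\omega_\e,\label{app2}\\
\cL_\e U_\e+U_\e\cdot\nabla U_\e=\nabla P_\e-\kappa a^2n+O(\omega_\e).\label{app3}
\end{gather}
\end{prop}

We also need a Hardy-type inequality, of the kind used in \cite{GM,CDGG,CFG}.

\begin{lemma}\label{hardy}
Let $w\in H^1_0(\Omega)$ and $\alpha>0$. For almost every $x_\h\in\cO$,
\[
\int_{-\phi}^0e^{-\alpha s_\pm}|w|^2dz\le\frac{\e^2\ell_\pm^2m_\pm^4}{\alpha^2}\int_{-\phi}^0|\partial_zw|^2dz .
\]
\end{lemma}

\begin{proof}
Since $w$ vanishes at $z=z_\pm$, the Cauchy--Schwarz inequality gives $|w|^2\le|z-z_\pm|\int_{-\phi}^0|\partial_zw|^2dz$. Multiply by $e^{-\alpha s_\pm}$, integrate, and use $\int_0^\infty se^{-\alpha s}ds=\alpha^{-2}$.
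\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Propositions \ref{TP} and \ref{app}]
We first prove the following stability estimate. If $a_0\in C_c^\infty(]\rho_0,\infty[)$ and $\|a_0\|_{L^\infty}\le\|u_0\|_{L^\infty}$, then the flow $v$ defined by \eqref{v} satisfies
\begin{equation}\label{stab}
\limsup_{\e\to0}\ \sup_{t\ge0}\|u_\e(t)-v(t)\|\le\|u_0-v(0)\|\,\exp\Bigl(\int_0^\infty\|\nabla v\|_{L^\infty}dt\Bigr).
\end{equation}

\smallskip\noindent{\it Step 1: the relative energy.}
Write $u=u_\e$, $U=U_\e$ and $w=u-U$. By \eqref{energy}, \eqref{app1} and \eqref{omega}, $\|w(t)\|$ is bounded uniformly in $t$ and $\e$. From \eqref{energy} we subtract \eqref{weak} with $\Psi=U$, and we add the identity $\frac12\|U(t)\|^2-\frac12\|U(0)\|^2=\int_0^t(\partial_tU|U)\,dt'$. This gives
\begin{multline*}
\frac12\|w(t)\|^2\le\frac12\|w(0)\|^2\\
-\int_0^t\Bigl(\beta\e(\nabla u|\nabla w)+(\partial_tU|w)+\bigl(\e^{-1}\ez\wedge U+u\cdot\nabla U\,\big|\,u\bigr)\Bigr)dt'.
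\end{multline*}
Both $\ez\wedge U$ and $u\cdot\nabla U$ are orthogonal to $U$ in $L^2$, so the last $u$ may be replaced by $w$. Substituting $u=U+w$ in the other places, we obtain
\begin{equation}\label{rel}
\begin{aligned}
\frac12\|w(t)\|^2+\beta\e\int_0^t\|\nabla w\|^2dt'\le{}&\frac12\|w(0)\|^2-\int_0^t(\cL_\e U+U\cdot\nabla U|w)\,dt'\\
&+\int_0^t\!\int_\Omega|\nabla U|\,|w|^2\,dx\,dt'.
\end{aligned}
\end{equation}

\smallskip\noindent{\it Step 2: proof of \eqref{stab}.}
By \eqref{app1} and \eqref{omega}, $\|w(0)\|$ tends to $\|u_0-v(0)\|$. Next, $(\nabla P_\e|w)=0$, and $w\cdot n=u\cdot n+O(\omega_\e)$ because $v\cdot n=0$. Hence \eqref{app3} and \eqref{omega} give
\[
\bigl|(\cL_\e U+U\cdot\nabla U|w)+(u|\kappa a^2n)\bigr|\le C\sqrt\e\,e^{-\mu t}.
\]
By Proposition \ref{TP} with $G=\kappa a^2$, the first integral on the right of \eqref{rel} therefore tends to $0$, uniformly in $t$.

For the last integral we use \eqref{app2} and Lemma \ref{hardy}, with $\alpha=1$ and $\alpha=1/2$. Since $\sum_\pm\sqrt2\,\ell_\pm m_\pm^4\le2\sqrt\beta\,(1+M^5)$, we get
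\begin{align*}
\int_\Omega|\nabla U|\,|w|^2dx\le{}&\bigl(\|\nabla v\|_{L^\infty}+C\e e^{-\mu t}\bigr)\|w\|^2\\
&+\bigl(2\sqrt\beta\,(1+M^5)\|a_0\|_{L^\infty}+C\e\bigr)\,\e\|\nabla w\|^2 .
\end{align*}
By \eqref{small}, the second line is at most $\beta\e\|\nabla w\|^2$ when $\e$ is small, and it is absorbed by the left-hand side of \eqref{rel}. There are thus numbers $r_\e\to0$ such that, for small $\e$ and all $t\ge0$,
\[
\|w(t)\|^2\le\|u_0-v(0)\|^2+r_\e+2\int_0^t\|\nabla v\|_{L^\infty}\|w\|^2dt'.
\]
Gr\"onwall's lemma, \eqref{app1} and \eqref{omega} now give \eqref{stab}.

\smallskip\noindent{\it Step 3: truncation of the data.}
By the Sobolev embedding, $u_0^\theta$ and $(u_0^\theta)'$ are bounded, and $u_0^\theta$ tends to $0$ at infinity. It also vanishes at $\rho_0$, since $u_0^\theta/\phi$ is bounded. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $\eta>0$, the function
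\[
a_{0,\eta}=u_0^\theta\,\chi(u_0^\theta/\eta)
\]
then belongs to $C_c^\infty(]\rho_0,\infty[)$. Let $v_\eta$ be the associated flow \eqref{v}. In this step, constants do not depend on $\eta$.

We have $|a_{0,\eta}|\le|u_0^\theta|\le C\phi$ and $|a_{0,\eta}'|\le C|(u_0^\theta)'|\le C$. Moreover $|\lambda'|\le C\lambda/\phi$, by the definition of $\lambda$. So \eqref{frame} and \eqref{lambda} yield
\[
|\nabla v_\eta|\le e^{-t\lambda}\bigl(|a_{0,\eta}'|+(t|\lambda'|+\kappa)|a_{0,\eta}|\bigr)\le C(1+t\lambda)e^{-t\lambda}\le Ce^{-\mu t}.
\]
The exponential factor in \eqref{stab} is thus bounded independently of $\eta$. As $\|\overline u(t)-v_\eta(t)\|\le\|u_0-v_\eta(0)\|$ for all $t$, we conclude that
\[
\limsup_{\e\to0}\ \sup_{t\ge0}\|u_\e(t)-\overline u(t)\|\le C\|u_0-v_\eta(0)\| .
\]
The right-hand side tends to $0$ with $\eta$, by dominated convergence.
\end{proof}

\section{Proof of Proposition \ref{TP}}\label{s:TP}

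Every smooth vector field $A$ satisfies the identity
\begin{equation}\label{id}
\ez\wedge\curl A=\nabla(A\cdot\ez)-\partial_zA .
\end{equation}
By \eqref{energy}, $(u_\e)$ is bounded in $L^\infty(\R^+;\cH)$. Let $u$ be a weak-$*$ limit along a sequence $\e\to0$. Take $\Psi=\e\curl A$ in \eqref{weak}, with $A\in C_c^\infty(]0,\infty[\times\Omega;\R^3)$ and $t$ large. By \eqref{energy}, all the terms except the Coriolis term tend to $0$. Hence
\[
0=\int_0^\infty(u|\ez\wedge\curl A)\,dt=-\int_0^\infty(u|\partial_zA)\,dt ,
\]
and $u$ does not depend on $z$.

For $q\in C_c^\infty(\cO)$, let $p=q(x_\h)\cos(2\pi z/\phi)$. This function equals $q$ on both walls, and $\int_{-\phi}^0p\,dz=0$. Therefore $\int_{-\phi}^0\partial_zp\,dz=0$ and, by differentiating the previous identity, $\int_{-\phi}^0\nabla_\h p\,dz=-q\phi'\nabla_\h\rho$. For almost every $t$ we have $u(t)\in\cH$, so that for all $q$
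\[
0=(u(t)|\nabla p)=-\int_\cO q\,\phi'\,u(t)\cdot n\,dx_\h .
\]
By \eqref{nonflat}, $u\cdot n=0$.

It follows that the whole family $u_\e\cdot n$ tends weakly-$*$ to $0$ in $L^\infty(\R^+;L^2)$. Since it is bounded, the convergence is uniform on compact subsets of $L^1(\R^+;L^2)$. The set $\{\mathbf 1_{[0,t]}G:0\le t\le\infty\}$ is compact, being a continuous image of $[0,\infty]$. This proves the proposition. \qed

\section{The construction of the approximate solution}\label{s:constr}

From now on $a_0$ is fixed.

\subsection{The formula}

Let
\[
f(s)=-e^{-s}\cos s,\qquad g(s)=-e^{-s}(\cos s+\sin s),\qquad b=-a\Bigl(\frac{\ell_-}2+\lambda z\Bigr).
\]
We define
\begin{equation}\label{U}
\boxed{\begin{aligned}
U_\e={}&a\,\bigl(1+f(s_+)\bigr)\bigl(1+f(s_-)\bigr)\,\tau\\
&+\e\curl\Bigl(b\,\bigl(1+g(s_+)\bigr)\bigl(1+g(s_-)\bigr)\,\tau\Bigr).
\end{aligned}}
\end{equation}
This field is smooth and supported in $\R^+\times K$. It is divergence free, because $\dive\tau=0$ and $\tau\cdot\nabla$ annihilates functions of $(t,\rho,z)$. It vanishes on both walls, because $g'(s)=2e^{-s}\sin s$, so that $1+f$, $1+g$ and $g'$ all vanish at $s=0$. Thus $U_\e\in C^1(\R^+;\cV_\sigma)$.

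By \eqref{lambda}, the function $b$ satisfies
\begin{equation}\label{b}
b|_{z=z_\pm}=\pm\frac{a\ell_\pm}2\qquad\text{and}\qquad\partial_zb=-\lambda a=\partial_ta .
\end{equation}
The first relation prescribes the flux carried by each Ekman layer. The second one is the balance of momentum along the isobaths in the interior. The value of $\lambda$ is exactly the one that makes them compatible.

\subsection{Boundary layer profiles}

Call a function on $\R^+\times\overline\Omega$ \emph{regular} if it is smooth, independent of $\e$, and $O(\vartheta)$ together with each of its derivatives. Since $\lambda\ge2\mu$ and $\phi$ is bounded below on $K$, the functions $a$ and $b$ are regular.

A \emph{profile} is a finite sum $F(t,x,s)$ of terms $c(t,x)s^ke^{-s}\cos s$ and $c(t,x)s^ke^{-s}\sin s$, where $k\ge0$ is an integer and $c$ is regular, with scalar or vector values. Profiles are stable under differentiation, under multiplication by $s$ or by functions of $x$ which are smooth near $K$, and under $F\mapsto\int_s^\infty F$.

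Fix one of the two walls, and drop the index $\pm$ from $m$, $\ell$, $s$. We write $[F]=F(t,x,s_\pm(x))$. The inward unit normal to the wall is $N=N_\pm=\pm m^{-2}(\ez-z_\pm'n)$, and we regard it as a function of $x_\h$. One has
\begin{equation}\label{N}
N\cdot\tau=0,\qquad\ez\cdot N=\pm\frac1{m^2},\qquad\nabla s=\frac N{\e\ell}-\frac{3m'}m\,s\,n .
\end{equation}
By the chain rule, $\partial_j[F]=(\e\ell)^{-1}N_j[\partial_sF]+[F_j]$, where $F_j$ is again a profile. Applying this rule once and twice, and using $|N|=1$, we find that every profile satisfies
\begin{equation}\label{calc}
\begin{gathered}
{[F]}=O(\omega_\e),\qquad\partial_t[F]=O(\omega_\e),\\
\nabla[F]=\frac1{\e\ell}\,N\otimes[\partial_sF]+O(\omega_\e),\qquad
\e\Delta[F]=\frac1{\e\ell^2}\,[\partial_s^2F]+O(\omega_\e).
\end{gathered}
\end{equation}

\subsection{The leading terms}

Expanding the products in \eqref{U}, we get
\[
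U_\e=v+\e\curl(b\tau)+B_++B_-+Z,\qquad B_\pm=af(s_\pm)\tau+\e\curl\bigl(b\,g(s_\pm)\tau\bigr).
\]
Here $Z$ gathers the terms containing $f(s_+)f(s_-)$ or $g(s_+)g(s_-)$. The depth is bounded below on $K$, so for some $c_0>0$
\begin{equation}\label{far}
s_++s_-\ge c_0/\e\quad\text{on }K .
\end{equation}
Hence $Z$ and each of its derivatives are $O(\e^2\vartheta)$.

On each wall, we have $\curl(bg(s)\tau)=g(s)\curl(b\tau)+bg'(s)\nabla s\wedge\tau$, and \eqref{b} can be written $b=\pm a\ell\,(\frac12-\e\lambda m^2s)$. With \eqref{N}, this gives $B_\pm=[V_\pm]+\e[W_\pm]$ for the profiles
\begin{align*}
V_\pm&=ae^{-s}\bigl(-\cos s\;\tau\pm\sin s\;N\wedge\tau\bigr),\\
W_\pm&=g(s)\curl(b\tau)-sg'(s)\Bigl(\frac{3m'}m\,b\,\ez\pm\lambda m^2a\,N\wedge\tau\Bigr).
\end{align*}
The expression of $W_\pm$ will play no role. The profile $V_\pm$ is the Ekman spiral in the tangent plane. Since $(N,\tau,N\wedge\tau)$ is a direct orthonormal frame which does not depend on $s$, differentiation gives
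\begin{equation}\label{V}
V_\pm\cdot N=0,\qquad|\partial_sV_\pm|=\sqrt2\,|a|e^{-s},\qquad\partial_s^2V_\pm=\pm2\,N\wedge V_\pm .
\end{equation}

We have obtained the decomposition
\begin{equation}\label{dec}
U_\e=v+\e\curl(b\tau)+[V_+]+[V_-]+R_\e,
\end{equation}
where $R_\e=\e[W_+]+\e[W_-]+Z$. By \eqref{calc} and the bound on $Z$,
\begin{equation}\label{R}
R_\e=O(\e\vartheta),\qquad\nabla R_\e=O(\omega_\e),\qquad\cL_\e R_\e=O(\omega_\e).
\end{equation}

\section{Proof of Proposition \ref{app}}\label{s:est}

\subsection{Proof of the bounds (\ref{app1}) and (\ref{app2})}

The field $\curl(b\tau)$ is regular. Therefore \eqref{dec}, \eqref{R} and \eqref{calc} give \eqref{app1}, as well as
\begin{equation}\label{grad}
\nabla U_\e=\nabla v+\sum_\pm\frac1{\e\ell_\pm}\,N_\pm\otimes[\partial_sV_\pm]+O(\omega_\e).
\end{equation}
In view of \eqref{V}, this implies \eqref{app2}.

\subsection{The linear terms}

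We start with the interior part. We have $\ez\wedge v=-an$, and \eqref{id} gives $\ez\wedge\curl(b\tau)=-\partial_zb\;\tau$. So, by \eqref{b},
\begin{align*}
\cL_\e\bigl(v+\e\curl(b\tau)\bigr)&=-\frac a\e\,n+(\partial_ta-\partial_zb)\,\tau+O(\e\vartheta)\\
&=\nabla\Bigl(\frac1\e\int_\rho^\infty a(t,r)\,dr\Bigr)+O(\omega_\e).
\end{align*}

Now fix a wall and write $V=V_\pm$. Since $\ell^2=2\beta m^2$, relations \eqref{V} and \eqref{N} give $\beta\ell^{-2}\partial_s^2V=(\ez\cdot N)\,N\wedge V$. By \eqref{calc},
\[
\cL_\e[V]=\frac1\e\Bigl[\bigl(\ez-(\ez\cdot N)N\bigr)\wedge V\Bigr]+O(\omega_\e).
\]
The two factors of this cross product are orthogonal to $N$, so the product equals $FN$ for a scalar profile $F$. Let $Q_\pm=-\ell\int_s^\infty F$. This is a profile, and \eqref{calc} shows that $\nabla[Q_\pm]=\e^{-1}[F]N+O(\omega_\e)$. Thus $\cL_\e[V_\pm]=\nabla[Q_\pm]+O(\omega_\e)$.

Adding these contributions and using \eqref{R}, we obtain
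\begin{equation}\label{lin}
\cL_\e U_\e=\nabla P_\e+O(\omega_\e),\qquad P_\e=\frac1\e\int_\rho^\infty a(t,r)\,dr+[Q_+]+[Q_-].
\end{equation}
The function $P_\e$ is smooth on $\R^+\times\overline\Omega$ and vanishes for large $\rho$, so it belongs to $C(\R^+;H^1(\Omega))$.

\subsection{The nonlinear term}

The field $U_\e$ is bounded uniformly in $\e$. By \eqref{grad} and \eqref{app1},
\[
U_\e\cdot\nabla U_\e=v\cdot\nabla v+\sum_\pm\frac{U_\e\cdot N_\pm}{\e\ell_\pm}\,[\partial_sV_\pm]+O(\omega_\e).
\]
Both $v$ and $V_\pm$ are orthogonal to $N_\pm$, so \eqref{dec} and \eqref{R} give $U_\e\cdot N_\pm=O(\e+e^{-s_\mp})$. By \eqref{V}, each term of the sum is then bounded by
\[
C\vartheta\,\bigl(e^{-s_\pm}+\e^{-1}e^{-s_+-s_-}\bigr),
\]
which is $O(\omega_\e)$ because of \eqref{far}. Finally, $v\cdot\nabla v=-\kappa a^2n$ by \eqref{frame}. Together with \eqref{lin}, this proves \eqref{app3}. Proposition \ref{app} is proved, and with it Theorem \ref{main}. \qed

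\end{document}
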